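\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remark*}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\nbits}{\{\pm 1\}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\title[Anti-concentration from a two-point inequality]
{Anti-concentration in most directions\\ from a two-point inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rao and Yehudayoff showed that if $Y$ is uniform in a subset of
$\{\pm1\}^n$ of size $2^{\beta n}$, then $\ip{x}{Y}$ has no atom heavier than
$O(\tfrac{1}{\sqrt n})$, unless $x\in\{\pm1\}^n$ is one of at most
$2^{n(1-\beta+\delta)}$ exceptions.
We give a short proof, based on an inequality for two complex numbers and
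induction on the dimension.
The same inequality yields their Hal\'asz-type bounds for general two-cubes,
and removes the factor $\sqrt{\ln n}$ from them.
\end{abstract}

\maketitle

\section{Introduction}

A sum of many random terms is usually unlikely to hit a prescribed value.
The basic result of this kind goes back to Littlewood and Offord~\cite{LO} and
Erd\H{o}s~\cite{Erdos}. If $Y$ is uniform in $\nbits^n$ and $x$ has no zero
entries, then every atom of $\ip{x}{Y}=\sum_j x_jY_j$ has mass
$O(\tfrac{1}{\sqrt n})$.

What survives if $Y$ is only uniform in a large subset of the cube?
A particular direction $x$ may now fail completely, because the subset may lie
in a hyperplane orthogonal to $x$.
Chakrabarti and Regev~\cite{CR} showed that randomness in the direction helps.
For a small constant $c>0$, if $X$ and $Y$ are independent and each is uniform
in a subset of size at least $2^{(1-c)n}$, then $|\ip{X}{Y}|>c\sqrt n$ with
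probability at least $c$.
Rao and Yehudayoff then recovered the full point-wise bound, outside a small
set of directions.

\begin{theorem}[Rao and Yehudayoff~\cite{RY}]\label{thm:main}
For each $\delta>0$ there is a constant $C>0$ with the following property.
Let $Y$ be uniform in a set $B\subseteq\nbits^n$ with $|B|=2^{\beta n}$.
Then at most $2^{n(1-\beta+\delta)}$ directions $x\in\nbits^n$ violate
$$\max_{k\in\Z}\ \Pr_Y[\ip{x}{Y}=k]\leq\tfrac{C}{\sqrt n}.$$
\end{theorem}

The purpose of this paper is to give a simple proof of this theorem.
(The statement in~\cite{RY} also lets $C$ depend on $\beta$.)

The argument applies to other sets of directions as well.
Following~\cite{RY}, a \emph{two-cube} is a product
$A=\{u_1,v_1\}\times\dots\times\{u_n,v_n\}\subset\Z^n$ whose
\emph{differences} $d_j=u_j-v_j$ are all non-zero.
When $Y$ is uniform in the whole cube, S\'ark\"ozy and Szemer\'edi~\cite{SS} and
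Hal\'asz~\cite{Halasz} showed that fewer additive relations lead to lighter atoms.
To count such relations, let $r_\ell(A)$ be the number of ways to choose
$2\ell$ signs and indices $j_1,\dots,j_{2\ell}\in[n]$ so that
$$\pm d_{j_1}\pm\dots\pm d_{j_{2\ell}}=0.$$
The differences form a \emph{weak Sidon set} if they are distinct and
$r_2(A)\leq 100n^2$.

\begin{theorem}\label{thm:cubes}
For each $\delta>0$ there is a constant $C>0$ with the following property.
Let $A\subset\Z^n$ be a two-cube, and let $Y$ be uniform in a set
$B\subseteq\nbits^n$ with $|B|=2^{\beta n}$.
Apart from at most $2^{n(1-\beta+\delta)}$ directions $x\in A$, the quantity
$\max_k\Pr_Y[\ip{x}{Y}=k]$ is at most
\begin{enumerate}
\item $Cn^{-0.5}$ in all cases,
\item $Cn^{-1.5}$ if the differences are distinct, and
\item $Cn^{-2.5}$ if the differences form a weak Sidon set.
\end{enumerate}
\end{theorem}

Rao and Yehudayoff proved these three bounds with an extra factor of
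$\sqrt{\ln n}$, and conjectured that it can be removed~\cite{RY,RY2}.

\subsubsection*{The proof.}
The theorem of Chakrabarti and Regev has simpler proofs, by
Vidick~\cite{Vidick} and Sherstov~\cite{Sherstov}, but these do not give
point-wise bounds.
The only earlier proof of Theorem~\ref{thm:main} that we know is the one
in~\cite{RY} and its journal version~\cite{RY2}.
It bounds a Fourier coefficient of $\ip{x}{Y}$ in terms of the conditional
biases and phases that appear as $Y$ is revealed.
One encoding argument shows that most $y$'s have many balanced coordinates.
A second encoding, combined with double counting, shows that most $x$'s cause
cancellation in many of these coordinates.
General two-cubes need a separate argument, with two more inductions and
Kneser's theorem.

We instead sum the $q$'th power of the Fourier coefficient over \emph{all}
directions. This sum is bounded by a three-line induction, which uses nothing
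about $B$ except its size. There are no conditional distributions to track and
nothing to encode.
The key is the choice of exponent. At a small frequency $\theta$ we take $q$
to be a large multiple of $1/\theta^2$.
Of the two choices for a coordinate $x_j$, at least one causes slight
cancellation, and the $q$'th power makes its contribution negligible.

Several ingredients are borrowed.
The Fourier-analytic framework is that of Hal\'asz~\cite{Halasz}.
The shape of the decay estimate~\eqref{eq:decay}, and the observation that the
two choices for $x_j$ cannot both avoid cancellation, come
from~\cite[Theorem~3 and Claim~7]{RY}.
Exponents slightly above $1$, like our dual exponent $p$, also appear
in~\cite[Section~4]{RY}.
Lifting a two-point inequality to $n$ dimensions is the classical method of
Bonami~\cite{Bonami} and Beckner~\cite{Beckner}.
Crmari\'c, Kova\v{c} and Shiraki~\cite{CKS} used it to prove sharp
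Hausdorff--Young inequalities for functions supported on the cube, with
frequencies ranging over the whole torus.
The new step here is Lemma~\ref{lem:two}, in which the exponent is matched to
the frequency. No result from these works is assumed.

The entire proof of Theorem~\ref{thm:main} is in Sections~\ref{sec:HA}
and~\ref{sec:HC}. Section~\ref{sec:TC} is needed only for
Theorem~\ref{thm:cubes}.

\subsection*{Applications}

\subsubsection*{Communication Complexity}
The lower bound for the exact gap-hamming problem in~\cite{RY2} rests on a
smoothness estimate. In most directions, the probabilities that $\ip{x}{Y}$
equals $k$ and $k+4$ differ by $O(\tfrac1n)$.
Our proof gives this estimate too; see the remark in Section~\ref{sec:HC}.

\subsubsection*{Linear Codes}
Let $B$ be a subgroup of $\nbits^n$ of size at least $2^{0.51n}$, and let
$x\in\Z^n$ have no zero entries.
As noted in~\cite{RY2}, the $|B|$ directions $(x_1y_1,\dots,x_ny_n)$ with
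$y\in B$ lie in one two-cube, and their inner products with $Y$ are identically
distributed.
Theorem~\ref{thm:cubes} with $\delta=0.01$ allows only $2^{0.5n}$ exceptions.
So every atom of $\ip{x}{Y}$ has mass $O(\tfrac{1}{\sqrt n})$, which improves
the bound $O(\sqrt{\ln(n)/n})$ from~\cite{RY2}.

\section{Harmonic Analysis}\label{sec:HA}

Throughout, $Y$ is uniform in a set $B\subseteq\nbits^n$ of size $2^{\beta n}$.
Probabilities and expectations over $\theta$ refer to the uniform distribution
on $[0,1)$, which we identify with $\R/\Z$. For $x\in\Z^n$, write
$$f_x(\theta)=\E_Y\big[e^{2\pi i\theta\ip{x}{Y}}\big]
\qquad\text{and}\qquad I(x)=\E_\theta|f_x(\theta)|.$$
By Fourier inversion, every integer $k$ satisfies
\begin{equation}
\Pr_Y[\ip{x}{Y}=k]=\E_\theta\big[f_x(\theta)e^{-2\pi i\theta k}\big]\leq I(x).
\tag{$\star$}
\end{equation}

Call a set $D$ of directions \emph{large} if $|D|>2^{n(1-\beta+\delta)}$, that
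is, if $|D||B|>2^{(1+\delta)n}$.
It suffices to bound the average of $I$ over large sets.
Indeed, if this average is always at most $\mu$, then the set of directions
with $I(x)>\mu$ is not large.

\section{The Hypercube}\label{sec:HC}

At the frequency $\theta=\tfrac18$, the matrix
$(e^{2\pi i\theta\ip{x}{y}})_{x,y\in\nbits^n}$ has orthogonal columns, so
$\sum_x|f_x(\theta)|^2=2^n/|B|$.
This is the computation behind Lindsey's lemma (see~\cite{CG}).
The next theorem says that almost the same bound holds at other frequencies,
once the exponent is high enough.
We state it for all two-cubes, since this costs nothing.

\begin{theorem}\label{thm:moment}
For each $\eps>0$ there is $K\geq2$ such that for every two-cube
$A\subset\Z^n$, every non-empty $B\subseteq\nbits^n$, every $\theta$ and every
real $q\geq2$,
$$\sum_{x\in A}|f_x(\theta)|^q\leq\frac{2^{(1+\eps)n+s}}{|B|},$$
where $s$ is the number of $j\in[n]$ with $q\sin^2(2\pi\theta d_j)<K$.
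\end{theorem}

We first deduce the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\eps=\delta/2$, let $K$ be given by Theorem~\ref{thm:moment}, and let
$c=\eps\ln(2)/K$. Let $X$ be uniform in a large set $D\subseteq\nbits^n$.
All differences of the hypercube equal $2$, so the choice
$q=K/\sin^2(4\pi\theta)$ gives $s=0$. By Jensen's inequality,
\begin{equation}\label{eq:decay}
\E_X|f_X(\theta)|\leq\Big(\frac{2^{(1+\eps)n}}{|D||B|}\Big)^{1/q}
\leq2^{-\eps n/q}=e^{-cn\sin^2(4\pi\theta)}.
\end{equation}
The final bound is trivially true when $\sin(4\pi\theta)=0$.
For $\theta$ uniform in $[0,1)$, the variable $|\sin(4\pi\theta)|$ is
distributed like $\sin(\pi\theta/2)$, which is at least $\theta$. Hence
$$\E_X I(X)\leq\int_0^\infty e^{-cn\theta^2}\,\mathrm{d}\theta
\leq\frac{1}{\sqrt{cn}}.$$
By Section~\ref{sec:HA}, the theorem holds with $C=1/\sqrt c$.
\end{proof}

\begin{remark*}
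The identity in $(\star)$ also gives
$$\max_k\big|\Pr[\ip{x}{Y}=k]-\Pr[\ip{x}{Y}=k+4]\big|
\leq\E_\theta|2\sin(4\pi\theta)f_x(\theta)|.$$
By~\eqref{eq:decay}, the average of the right side over a large set is at most
$\int_0^\infty\pi\theta e^{-cn\theta^2}\,\mathrm{d}\theta=\tfrac{\pi}{2cn}$.
This proves the smoothness theorem of~\cite{RY2}.
\end{remark*}

\subsection{A Single Coordinate}

Theorem~\ref{thm:moment} comes from the following two-point inequality.

\begin{lemma}\label{lem:two}
For each $\eps>0$ there is $K\geq2$ with the following property.
Let $q\geq2$, let $p=\tfrac{q}{q-1}$, and let $u,v\in\R$.
Set $M=2^{1+\eps}$ if $q\sin^2(u-v)\geq K$, and $M=4$ otherwise.
Then, for all $a,b\in\mathbb{C}$,
$$|ae^{iu}+be^{-iu}|^q+|ae^{iv}+be^{-iv}|^q\leq M\big(|a|^p+|b|^p\big)^{q-1}.$$
\end{lemma}

\begin{proof}
The case $ab=0$ is immediate. Both sides are homogeneous of degree $q$, so
assume that $|a|=t$ and $|b|=1-t$ with $0<t<1$.
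If $2\phi$ is the argument of $a\overline{b}$, then for all real $w$,
$$|ae^{iw}+be^{-iw}|^2=1-4t(1-t)\sin^2(w+\phi).$$
Since $|\sin(u-v)|\leq|\sin(u+\phi)|+|\sin(v+\phi)|$, some $w\in\{u,v\}$ has
$4\sin^2(w+\phi)\geq\sin^2(u-v)$.
So the left side in the lemma is at most
$$L=1+\exp\big(-\tfrac12t(1-t)\,q\sin^2(u-v)\big).$$
As for the right side, we have $(p-1)(q-1)=1$, so the weighted AM--GM
inequality gives
$$\big(t\cdot t^{p-1}+(1-t)\cdot(1-t)^{p-1}\big)^{q-1}
\geq t^t(1-t)^{1-t}=2^{-H(t)},$$
where $H$ denotes binary entropy.

It remains to check that $2^{H(t)}\cdot L\leq M$.
Each of the two factors is at most $2$, so it is enough to show that one of
them is at most $2^\eps$ when $q\sin^2(u-v)\geq K$.
Choose $0<\kappa<\tfrac12$ with $H(\kappa)\leq\eps$, and then $K\geq2$ with
$1+e^{-\kappa K/4}\leq2^\eps$.
If $t\notin[\kappa,1-\kappa]$, then $2^{H(t)}\leq2^\eps$.
Otherwise $t(1-t)\geq\kappa/2$, and so $L\leq2^\eps$.
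\end{proof}

\subsection{Putting It Together}

\begin{proof}[Proof of Theorem~\ref{thm:moment}]
Take $K$ from Lemma~\ref{lem:two}, and let $M_j$ be the value of $M$ for
$u=2\pi\theta u_j$ and $v=2\pi\theta v_j$.
Write $F_B(x)=\sum_{y\in B}e^{2\pi i\theta\ip{x}{y}}$.
We prove by induction on $n$ that every $B\subseteq\nbits^n$, possibly empty,
satisfies
$$\sum_{x\in A}|F_B(x)|^q\leq M_1\cdots M_n\,|B|^{q-1}.$$
The theorem follows on dividing by $|B|^q$, because
$M_1\cdots M_n\leq2^{(1+\eps)n+s}$.

When $n=0$, both sides equal $|B|\in\{0,1\}$.
When $n\geq1$, write $x=(z,x_n)$ and
$B_\pm=\{y\in\nbits^{n-1}:(y,\pm1)\in B\}$.
With $a=F_{B_+}$ and $b=F_{B_-}$,
$$F_B(x)=a(z)e^{2\pi i\theta x_n}+b(z)e^{-2\pi i\theta x_n}.$$
Apply Lemma~\ref{lem:two}, then the triangle inequality in $\ell_{q-1}$, and
then the induction hypothesis:
\begin{align*}
\sum_{x\in A}|F_B(x)|^q
&\leq M_n\sum_z\big(|a(z)|^p+|b(z)|^p\big)^{q-1}\\
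&\leq M_n\bigg(\Big(\sum_z|a(z)|^q\Big)^{\frac1{q-1}}
+\Big(\sum_z|b(z)|^q\Big)^{\frac1{q-1}}\bigg)^{q-1}\\
&\leq M_1\cdots M_n\big(|B_+|+|B_-|\big)^{q-1}.\qedhere
\end{align*}
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\section{General Two-Cubes}\label{sec:TC}

For a general two-cube $A$, the natural target is the Hal\'asz-type quantity
considered in~\cite{RY},
$$R_C(A)=\inf_{\ell\geq1}\frac{C^\ell r_\ell(A)}{n^{2\ell+1/2}}+e^{-n/C},$$
where $\ell$ ranges over integers. We show that it is achieved in most
directions.

\begin{theorem}\label{thm:halasz}
For each $\delta>0$ there is $C>0$ such that for every two-cube $A\subset\Z^n$
and every $B\subseteq\nbits^n$ of size $2^{\beta n}$, at most
$2^{n(1-\beta+\delta)}$ directions $x\in A$ have $I(x)>R_C(A)$.
\end{theorem}

Every two-cube has $r_1(A)\leq2n^2$. Distinct differences give $r_1(A)\leq4n$,
and weak Sidon sets give $r_2(A)\leq100n^2$.
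So Theorem~\ref{thm:cubes} follows from Theorem~\ref{thm:halasz} and~$(\star)$.
The general bound in~\cite[Theorem~8]{RY} follows too, since the quantity
$\mu_C(A)$ defined there satisfies $\mu_{50C}(A)\geq\min\{1,R_C(A)\}$.

Theorem~\ref{thm:moment} already contains everything we need to know about $B$.
The remaining task is to show that few frequencies $\theta$ put many of the
numbers $\theta d_j$ close to integers.
Let $\|z\|$ be the distance from $z$ to the nearest integer, and let
$$N_t(\theta)=\big|\{j\in[n]:\|\theta d_j\|\leq t\}\big|.$$
As in Hal\'asz's argument, we treat one scale by computing moments, and then
pass to smaller scales. For the second step we use disjoint translates in place
of a sum-set theorem.
Both steps rely on the fact that $m\theta$ is uniform in $\R/\Z$ for every
non-zero integer $m$.

\subsection{A Single Scale}

\begin{lemma}\label{lem:scale}
For each $0<\eps\leq1$ there is $0<\tau<\tfrac12$ such that for every two-cube
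$A\subset\Z^n$ and every integer $\ell\geq1$,
$$\Pr_\theta\big[N_\tau(\theta)\geq\tfrac{\eps n}{2}\big]
\leq\big(\tfrac{4}{\eps n}\big)^{2\ell}r_\ell(A).$$
\end{lemma}

\begin{proof}
Let $h=\lceil8/\eps\rceil$ and $\tau=\tfrac1{6h}$.
The normalized Fej\'er kernel
$$\Phi(z)=\Big|\frac1h\sum_{a\in[h]}e^{2\pi iaz}\Big|^2
=\frac1{h^2}\sum_{a,b\in[h]}\cos(2\pi(a-b)z)$$
is non-negative, and it is at least $\tfrac12$ when $\|z\|\leq\tau$. Define
$$S(\theta)=\sum_{j\in[n]}\cos(2\pi\theta d_j)
\qquad\text{and}\qquad
T(\theta)=\frac1{h^2}\sum_{a\neq b}S((a-b)\theta).$$
Then
$$\tfrac12N_\tau(\theta)\leq\sum_{j\in[n]}\Phi(\theta d_j)=\tfrac nh+T(\theta),$$
so the event in the lemma forces $T(\theta)\geq\eps n/8$.

Expanding the cosines into exponentials shows that
$\E_\theta[S(\theta)^{2\ell}]=2^{-2\ell}r_\ell(A)$.
By the triangle inequality in $L_{2\ell}$, we get
$\E_\theta[T(\theta)^{2\ell}]\leq2^{-2\ell}r_\ell(A)$.
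Markov's inequality completes the proof.
\end{proof}

\subsection{Smaller Scales}

\begin{lemma}\label{lem:zoom}
Let $0<\tau<\tfrac12$, let $k>0$ be real, and let $m\geq1$ be a power of two.
Then
$$\Pr_\theta[N_{\tau/m}(\theta)\geq2k]
\leq\frac{n}{km}\,\Pr_\theta[N_\tau(\theta)\geq k].$$
\end{lemma}

\begin{proof}
Let $g_j$ be the largest power of two that divides $d_j$.
Order the coordinates so that $g_1\leq\dots\leq g_n$.
Then $g_j$ divides $d_{j'}$ for all $j'\geq j$. Define
\begin{align*}
U_j&=\{\theta\in\R/\Z:\|m\theta d_{j'}\|\leq\tau
\text{ for at least $k$ indices $j'\geq j$}\},\\
V_j&=\{\theta\in U_j:\|\theta d_j\|\leq\tau/m\}.
\end{align*}

Consider the translates $V_j+\tfrac{a}{mg_j}$ for $a=0,\dots,m-1$.
They are contained in $U_j$, because the translation changes $m\theta d_{j'}$
by an integer when $j'\geq j$.
They are also disjoint. Indeed, on the $a$'th translate, $\theta d_j$ is within
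$\tfrac\tau m<\tfrac1{2m}$ of $\tfrac am\cdot\tfrac{d_j}{g_j}$ in $\R/\Z$.
These $m$ points are distinct multiples of $\tfrac1m$ in $\R/\Z$, since
$d_j/g_j$ is odd. Finally, $N_\tau(m\theta)\geq k$ on $U_j$. Therefore
$$\Pr_\theta[\theta\in V_j]\leq\tfrac1m\Pr_\theta[\theta\in U_j]
\leq\tfrac1m\Pr_\theta[N_\tau(\theta)\geq k].$$

Now suppose that at least $2k$ indices $j$ satisfy $\|\theta d_j\|\leq\tau/m$.
Each of them also satisfies $\|m\theta d_j\|\leq\tau$.
So $\theta\in V_j$ for all of these indices, except possibly the last
$\lceil k\rceil-1$. In particular, $\theta$ lies in at least $k$ of the sets
$V_j$. Hence
$$k\Pr_\theta[N_{\tau/m}(\theta)\geq2k]\leq\sum_{j\in[n]}\Pr_\theta[\theta\in V_j]
\leq\frac nm\Pr_\theta[N_\tau(\theta)\geq k],$$
as required.
\end{proof}

\subsection{Putting It Together}

\begin{proof}[Proof of Theorem~\ref{thm:halasz}]
Decreasing $\delta$ strengthens the statement, so assume $\delta\leq1$.
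Let $\eps=\delta/3$. Take $K$ from Theorem~\ref{thm:moment} and $\tau$ from
Lemma~\ref{lem:scale}, and let $c=\eps\ln(2)/K$.
Let $X$ be uniform in a large set $D\subseteq A$.

Let $\rho(\theta)$ be the $\lceil\eps n\rceil$'th smallest entry of the list
$\|\theta d_1\|,\dots,\|\theta d_n\|$.
Apply Theorem~\ref{thm:moment} with $q=K/\rho(2\theta)^2$.
Since $|\sin(2\pi\theta d_j)|\geq\|2\theta d_j\|$, we have $s<\eps n$.
As in~\eqref{eq:decay},
\begin{equation}\label{eq:decay2}
\E_X|f_X(\theta)|\leq\Big(\frac{2^{(1+2\eps)n}}{|D||B|}\Big)^{1/q}
\leq2^{-\eps n/q}=e^{-cn\rho(2\theta)^2}.
\end{equation}
Again, the final bound is trivially true when $\rho(2\theta)=0$.

Fix $\ell\geq1$, and write $P=(\tfrac4{\eps n})^{2\ell}r_\ell(A)$.
Given $0<t\leq\tau$, let $m$ be the power of two with
$\tfrac\tau{2t}<m\leq\tfrac\tau t$.
Lemma~\ref{lem:zoom} with $k=\eps n/2$ and Lemma~\ref{lem:scale} give
$$\Pr_\theta[\rho(\theta)\leq t]\leq\Pr_\theta[N_{\tau/m}(\theta)\geq\eps n]
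\leq\frac{2P}{\eps m}\leq\frac{4Pt}{\eps\tau}.$$
Average~\eqref{eq:decay2} over $\theta$, and split the resulting integral at
$t=\tau$:
\begin{align*}
\E_XI(X)\leq\E_\theta\big[e^{-cn\rho(\theta)^2}\big]
&=\int_0^\infty2cnt\,e^{-cnt^2}\Pr_\theta[\rho(\theta)\leq t]\,\mathrm{d}t\\
&\leq\frac{4P}{\eps\tau}\int_0^\infty2cnt^2e^{-cnt^2}\,\mathrm{d}t+e^{-c\tau^2n}\\
&\leq\frac{4P}{\eps\tau\sqrt{cn}}+e^{-c\tau^2n}.
\end{align*}
This holds for every $\ell$. So $\E_XI(X)\leq R_C(A)$ for
$$C=\max\Big\{\frac{64}{\eps^3\tau\sqrt c},\ \frac1{c\tau^2}\Big\},$$
which depends only on $\delta$.
By Section~\ref{sec:HA}, the set of directions with $I(x)>R_C(A)$ is not large.
\end{proof}

\end{document}
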